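\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}[tm]{Proposition}
\newtheorem{lem}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{rk}[tm]{Remark}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}

\title{Uniqueness and multiplicity of endemic equilibria for an advective SIS epidemic model with standard incidence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle the uniqueness problem for the endemic equilibrium (EE) of the advective SIS model of Cui and Lou. On an interval there is exactly one EE whenever $\mathcal R_0>1$, for all diffusion, advection, transmission and recovery rates. This is special to one dimension. In every dimension $n\ge2$ and for any two unequal diffusion rates, the model can have arbitrarily many stable EE. This occurs with a constant drift in suitable domains, and with a gradient drift in every smooth bounded domain. Under weak advection, uniqueness holds in all dimensions, uniformly in the transmission and recovery rates.
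\end{abstract}

\section{Introduction}

Many hosts of infectious diseases live in rivers, water columns or prevailing winds, and are transported in a preferred direction. A basic question about a disease in such a habitat is whether the environment determines its endemic level, or whether one habitat can sustain several levels depending on the history of the outbreak.

Without spatial structure, the Susceptible-Infected-Susceptible (SIS) model with standard incidence reads
\begin{equation}\label{ode}
\frac{dS}{dt}=-f,\qquad \frac{dI}{dt}=f,\qquad f=\beta\frac{SI}{S+I}-\gamma I,
\end{equation}
where $\beta$ and $\gamma$ are the transmission and recovery rates. For a given total population, it has one endemic equilibrium (EE) if $\beta>\gamma$ and none otherwise.

In 2008, Allen, Bolker, Lou and Nevai \cite{ABLN} added diffusion and spatial heterogeneity to \eqref{ode}. They proved that on any smooth bounded domain there is a unique EE when the basic reproduction number $\mathcal R_0$ exceeds one. Stability of this EE was obtained under further conditions in \cite{PL,BDLZ}, while Li, Song, Zhang and Zhou \cite{LSZZ} recently showed that it can coexist with periodic solutions. With the mass-action incidence, uniqueness itself can fail: Castellano and Salako \cite{CS} found examples with at least three EE.

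Directed movement leads to the system
\begin{equation}\label{e1}
\begin{cases}
S_t=\nabla\cdot(d_S\nabla S-S\nabla m)-\beta\frac{SI}{S+I}+\gamma I & x\in\Omega,\ t>0,\\
I_t=\nabla\cdot(d_I\nabla I-I\nabla m)+\beta\frac{SI}{S+I}-\gamma I & x\in\Omega,\ t>0,\\
0=(d_S\nabla S-S\nabla m)\cdot\vec n=(d_I\nabla I-I\nabla m)\cdot\vec n & x\in\partial\Omega,\ t>0,\\
N=\int_\Omega(S+I).
\end{cases}
\end{equation}
Here $\Omega\subset\mathbb R^n$ is a smooth bounded domain with outer normal $\vec n$. The diffusion rates $d_S,d_I$ and the total population $N$ are positive constants. The potential $m$ is smooth, and $\beta,\gamma$ are positive and H\"older continuous on $\overline\Omega$. The case
\begin{equation}\label{CL}
\Omega=(0,\ell),\qquad m(x)=qx,
\end{equation}
is the model introduced by Cui and Lou \cite{CuiLou} in 2016. For \eqref{CL}, it is known that at least one EE exists when $\mathcal R_0>1$ \cite{CuiLou,CLL}, and the profiles of EE for large advection or small diffusion are described in \cite{CLL,KMP}. These works leave open whether the EE is unique.

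The proof of uniqueness in \cite{ABLN} rests on the fact that $d_SS+d_II$ is constant at equilibrium, which reduces the system to one logistic equation. A similar reduction works for \eqref{e1} when $d_S=d_I$. Neither is available when $q\ne0$ and $d_S\ne d_I$, and we know of no earlier uniqueness theorem covering that case.

We show that the EE of the Cui--Lou model is always unique (Theorem \ref{T1}), and that the local prevalence depends monotonically on $\beta$ and $\gamma$ (Theorem \ref{T2}). In higher dimensions, uniqueness survives weak advection (Theorem \ref{T3}) but fails in general. Indeed, there can be any prescribed number of stable EE (Theorem \ref{T4}).

Some of our tools have precedents. Ratios of flux to density are a familiar device in river models; see for instance \cite{LL}. Stable states produced by weakly connected subdomains go back to Matano \cite{Matano} and Hale and Vegas \cite{HV}. As in \cite{CS}, we count equilibria through a scalar function defined along a one-parameter family of solutions of an auxiliary problem. In our construction the two classes meet their bottlenecks at different places, and this is what makes the function oscillate.

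Section \ref{main} contains the statements, Section \ref{prelim} the auxiliary lemmas, and Section \ref{proofs} the proofs. The habitats used for Theorem \ref{T4} are built in the Appendix.

\section{Main Results}\label{main}

An EE is a time independent classical solution of \eqref{e1} with $S,I>0$ on $\overline\Omega$. Consider the linearization of \eqref{e1} at an EE, acting on perturbations $(\phi,\psi)$ with $\int_\Omega(\phi+\psi)=0$. We call the EE \emph{nondegenerate} if zero is not an eigenvalue, and \emph{stable} if all eigenvalues have negative real part. A stable EE attracts all nearby solutions with the same $N$ \cite[Theorem 5.1.1]{Henry}. Since $f$ is homogeneous of degree one, the number of EE and their stability do not depend on $N$.

Throughout, we write
\begin{equation}\label{ab}
a=e^{m/d_S},\qquad b=e^{m/d_I},\qquad S=au,\qquad I=bv .
\end{equation}
In these variables \eqref{e1} becomes
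\begin{equation}\label{e2}
au_t=d_S\nabla\cdot(a\nabla u)-f,\qquad bv_t=d_I\nabla\cdot(b\nabla v)+f,
\end{equation}
with homogeneous Neumann conditions. The basic reproduction number is
\[
\mathcal R_0=\sup_{\varphi\in H^1(\Omega)\setminus\{0\}}\frac{\int_\Omega\beta b\varphi^2}{\int_\Omega b(d_I|\nabla\varphi|^2+\gamma\varphi^2)} .
\]

\subsection{Uniqueness of EE solutions of system \eqref{e1}}

\begin{tm}[Uniqueness in one dimension]\label{T1}
Let $\Omega=(0,\ell)$. For all $d_S,d_I,m,\beta,\gamma$ and $N$, system \eqref{e1} has at most one EE, and this EE is nondegenerate. In the case \eqref{CL}, for every $q\in\mathbb R$, there is exactly one EE if $\mathcal R_0>1$ and none if $\mathcal R_0\le1$.
\end{tm}

By nondegeneracy and the implicit function theorem, the EE depends smoothly on the parameters, and no secondary bifurcation of equilibria occurs. Although \eqref{e1} is not a cooperative system in general, its equilibria also obey a comparison principle.

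\begin{tm}[Monotonicity of the prevalence]\label{T2}
Let $\Omega=(0,\ell)$ and fix $d_S,d_I,m$. Let $(S,I)$ and $(\tilde S,\tilde I)$ be EE for the rates $(\beta,\gamma)$ and $(\tilde\beta,\tilde\gamma)$, respectively. If $\tilde\beta\ge\beta$, $\tilde\gamma\le\gamma$ and $(\tilde\beta,\tilde\gamma)\not\equiv(\beta,\gamma)$, then
\[
\frac{\tilde I}{\tilde S+\tilde I}>\frac{I}{S+I}\quad\text{on }[0,\ell].
\]
\end{tm}

The next result holds in every dimension. Its smallness condition does not involve $\beta$ or $\gamma$.

\begin{tm}[Uniqueness for weak advection]\label{T3}
For every $\Omega$ and $P>0$ there is $\varepsilon_0=\varepsilon_0(\Omega,P)>0$ such that, if
\[
\|\nabla m\|_\infty\le P\min\{d_S,d_I\}\quad\text{and}\quad \|\nabla m\|_\infty\Big|\frac1{d_S}-\frac1{d_I}\Big|\le\varepsilon_0,
\]
then \eqref{e1} has at most one EE for all $\beta,\gamma$ and $N$.
\end{tm}

\subsection{Multiplicity of EE solutions in higher dimensions}

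\begin{tm}[Arbitrarily many stable EE]\label{T4}
Let $n\ge2$, $d_S\ne d_I$ and $k\ge1$.
\begin{itemize}
\item[\rm(i)] For every $q\ne0$ there are a smooth bounded domain $\Omega\subset\mathbb R^n$ and smooth positive $\beta,\gamma$ such that \eqref{e1} with $m=qx_1$ has at least $k$ stable EE for every $N>0$.
\item[\rm(ii)] For every smooth bounded domain $\Omega\subset\mathbb R^n$ there are a smooth $m$ and smooth positive $\beta,\gamma$ such that \eqref{e1} has at least $k$ stable EE for every $N>0$.
\end{itemize}
\end{tm}

Theorems \ref{T1}, \ref{T3} and \ref{T4}-(ii) together give a complete alternative.

\begin{cor}\label{C1}
Fix $\Omega$, $d_S$ and $d_I$. System \eqref{e1} has at most one EE for every choice of $m,\beta,\gamma$ if and only if $n=1$ or $d_S=d_I$.
\end{cor}

\subsection*{Conclusion.}

In a one-dimensional closed river, $\mathcal R_0$ decides whether there is an endemic equilibrium, and the environment determines it completely. Lowering the transmission rate or raising the recovery rate anywhere lowers the equilibrium prevalence everywhere. Uniqueness cannot be strengthened to global attractivity, because of the periodic solutions found in \cite{LSZZ} for $q=0$.

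The proof in one dimension uses that the fluxes of the two classes cancel at every point. In higher dimensions their sum is only divergence free, so individuals can circulate around a loop. Theorem \ref{T4} shows that the endemic level may then depend on the initial state. By \cite{ABLN}, this cannot happen without advection. The domains in Theorem \ref{T4}-(i) are closed tubes, and we leave open whether a constant drift can produce several EE in a convex domain.

\section{Preliminary Results}\label{prelim}

The first lemma is used for Theorems \ref{T1} and \ref{T2}.

\begin{lem}\label{L1}
Let $p_{ij},h\in C([0,\ell])$ with $p_{12}>0$, $p_{21}>0$ and $h\ge0$. Suppose that
\[
X'=p_{11}X+p_{12}Y,\qquad Y'=p_{21}X+p_{22}Y-h,\qquad Y(0)=Y(\ell)=0 .
\]
If $h\equiv0$, then $X\equiv Y\equiv0$. Otherwise $X>0$ on $[0,\ell]$.
\end{lem}

\begin{proof}
Put $X_1=Xe^{-\int_0^xp_{11}}$ and $Y_1=Ye^{-\int_0^xp_{22}}$. Then $X_1'=Q_1Y_1$ and $Y_1'=Q_2X_1-h_1$, where $Q_1,Q_2>0$ and $h_1$ is $h$ times a positive function. In the variable $s=\int_0^xQ_1$ this reads
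\[
-\frac{d^2X_1}{ds^2}+\frac{Q_2}{Q_1}X_1=\frac{h_1}{Q_1},
\]
with homogeneous Neumann conditions. Both assertions follow from the strong maximum principle and Hopf's lemma.
\end{proof}

The second lemma is used for Theorem \ref{T3}.

\begin{lem}\label{L2}
Let $B,\tilde B$ be continuous vector fields on $\overline\Omega$ with $|B|,|\tilde B|\le P$. Let $w,\tilde w\in C^1(\overline\Omega)$ be positive, with $\int_\Omega w=\int_\Omega\tilde w=1$ and
\[
\int_\Omega(\nabla w-wB)\cdot\nabla\zeta=\int_\Omega(\nabla\tilde w-\tilde w\tilde B)\cdot\nabla\zeta=0\qquad\forall\ \zeta\in H^1(\Omega).
\]
Then $\|\ln(\tilde w/w)\|_\infty\le C_*\|\tilde B-B\|_\infty$, where $C_*=C_*(\Omega,P)$.
\end{lem}

\begin{proof}
We use the Harnack inequality and the $L^2$--$L^\infty$ estimate for divergence form equations with bounded coefficients \cite[Theorems 8.20 and 8.17]{GT}. For the conormal condition they hold up to the boundary, by flattening and reflection. The first gives $1/C\le w,\tilde w\le C$. Next, $\omega=\tilde w-w$ satisfies
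\begin{equation}\label{om}
\int_\Omega(\nabla\omega-\omega B)\cdot\nabla\zeta=\int_\Omega\tilde w(\tilde B-B)\cdot\nabla\zeta .
\end{equation}
Write $\omega=wr$, so that $\nabla\omega-\omega B=w\nabla r+r(\nabla w-wB)$, and take $\zeta=r$. The term $\frac12\int_\Omega(\nabla w-wB)\cdot\nabla(r^2)$ vanishes, and so $\|\nabla r\|_2\le C\|\tilde B-B\|_\infty$. Since $\int_\Omega wr=0$, Poincar\'e's inequality gives the same bound for $\|\omega\|_2$. The $L^2$--$L^\infty$ estimate for \eqref{om} then gives it for $\|\omega\|_\infty$, and the lemma follows.
\end{proof}

The rest of this section prepares the proof of Theorem \ref{T4}, so let $n\ge2$ and $d_S\ne d_I$. Fix four cylinders $D_{ij}$, $i,j\in\{1,2\}$, with disjoint closures. Each is the product of $(-1,1)$ with a unit ball of $\mathbb R^{n-1}$. Let $D$ be their union. Fix nonnegative $\kappa_i\in C_c^\infty(D_{ii})$ with $\int\kappa_i=1$, and put $\kappa=\kappa_1+\kappa_2$.

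Consider a smooth bounded domain $\Omega\supset D$, a potential $m$ with $m=x_1$ on $D$, and a number $\tau\in(0,1]$. For $z=(u,v)$ and $\zeta=(\zeta_1,\zeta_2)$ in $H=H^1(\Omega)^2$, define
\begin{align*}
\E(z,\zeta)&=\frac1\tau\int_\Omega\big(d_Sa\nabla u\cdot\nabla\zeta_1+d_Ib\nabla v\cdot\nabla\zeta_2\big)+\int_\Omega\kappa(u-v)(\zeta_1-\zeta_2),\\
\langle z,\zeta\rangle&=\frac1{\mathcal M}\int_\Omega(au\zeta_1+bv\zeta_2),\qquad \mathcal M=\int_\Omega(a+b).
\end{align*}
We write $\E(z)=\E(z,z)$, $\one=(1,1)$, $\pi_i(z)=\int\kappa_iu$ and $H_0=\ker\pi_1\cap\ker\pi_2$. Note that $\E(\one,\cdot)=0$.

A family of such triples $(\Omega,m,\tau)$, indexed by $L\to\infty$, is called \emph{separating} if there are a constant $C$ and Lipschitz maps $\chi=\chi^L=(\chi_S,\chi_I):\overline\Omega\to[0,1]^2$ with the following properties.
\begin{itemize}
\item[\bf(H1)] $\|w\|_{L^2(D)}^2+\langle w,w\rangle\le C\E(w)$ for all $w\in H_0$.
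\item[\bf(H2)] $\chi=(\delta_{i1},\delta_{j1})$ on $D_{ij}$, where $\delta_{ij}$ is the Kronecker symbol, and $\E(\chi)\to0$.
\item[\bf(H3)] $\langle\chi,\chi\rangle\to\frac12$ and $\langle\chi,\one\rangle\to\frac12$.
\end{itemize}
Informally, each class is split into two groups that are almost isolated from each other, and the $i$th susceptible group meets the $j$th infected group in $D_{ij}$. Separating families are constructed in the Appendix. For such a family we set
\[
\eta=\E(\chi)^{1/4}>0,
\]
so that $\eta\to0$. Constants $C$ and the symbol $O(\cdot)$ are always uniform in large $L$. Since $\pi_1(\chi)=1$ and $\pi_2(\chi)=0$, we have
\begin{equation}\label{dec}
\zeta-\pi_1(\zeta)\chi-\pi_2(\zeta)(\one-\chi)\in H_0\qquad\forall\ \zeta\in H.
\end{equation}

\begin{lem}\label{L3}
Consider a separating family and a compact set $K\subset D$. Let $\theta\in\mathbb R$, and let $h$ be a bounded function vanishing outside $K$. There is a unique $w=G(\theta,h)\in H_0$ such that
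\begin{equation}\label{lin}
\E(\theta\chi+w,\zeta)=\int h(\zeta_2-\zeta_1)\qquad\forall\ \zeta\in H_0 .
\end{equation}
The map $G$ is linear, and $\E(w)^{1/2}+\|w\|_{C(K)}\le C(\|h\|_\infty+|\theta|\eta^2)$.
\end{lem}

\begin{proof}
By (H1), $\E$ is coercive on $H_0$, so the Lax--Milgram theorem gives $w$. Taking $\zeta=w$ and using (H1) gives the stated bound for $\E(w)^{1/2}$, and hence also for $\|w\|_{L^2(D)}$.

Both sides of \eqref{lin} vanish for $\zeta=\one$. By \eqref{dec}, for every $\zeta\in H$,
\[
\E(\theta\chi+w,\zeta)=\int h(\zeta_2-\zeta_1)+\Lambda\int(\kappa_1-\kappa_2)\zeta_1,
\]
where $\Lambda=\E(\theta\chi+w,\chi)-\int h(\chi_I-\chi_S)$. Thus $|\Lambda|\le C(\|h\|_\infty+|\theta|\eta^2)$. By (H2), $\E(\chi,\zeta)=0$ for $\zeta$ supported in $D$. Therefore $w=(w_1,w_2)$ satisfies, in $D$,
\[
\begin{cases}
-d_S\nabla\cdot(a\nabla w_1)=\tau\big(\Lambda(\kappa_1-\kappa_2)-h-\kappa(w_1-w_2)\big),\\
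-d_I\nabla\cdot(b\nabla w_2)=\tau\big(h+\kappa(w_1-w_2)\big).
\end{cases}
\]
In $D$ the functions $a,b$ do not depend on $L$, and $\tau\le1$. Finitely many applications of the interior $W^{2,p}$ estimate now give the bound in $C(K)$.
\end{proof}

On $D$ we put $c=b/a=e^{(1/d_I-1/d_S)x_1}$. The next lemma provides the scalar function whose zeros will produce the EE.

\begin{lem}\label{L4}
For every $k\ge1$ there are a nonnegative $\sigma\in C_c^\infty(D_{12}\cup D_{21})$ and disjoint compact intervals $J_1,\dots,J_k\subset[\frac12,2k]$ such that
\begin{equation}\label{T}
T(\rho)=\int_{D_{21}}\frac{\sigma\rho}{1+c\rho}-\int_{D_{12}}\frac{\sigma\rho}{\rho+c}
\end{equation}
satisfies $T'<0$ on each $J_l$ and has opposite signs at the two ends of each $J_l$.
\end{lem}

\begin{proof}
Since $d_S\ne d_I$, the range of $c$ on each cylinder is an open interval invariant under $c\mapsto1/c$. Pick distinct $c_1,\dots,c_{2k}$ in this interval. By partial fractions,
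\[
T_0(\rho):=\rho\,\frac{\prod_{j=1}^{2k-1}(j-\rho)}{\prod_{l=1}^{2k}(\rho+c_l)}=\sum_{l=1}^{2k}\frac{\lambda_l\rho}{\rho+c_l}
\]
for some real $\lambda_l$. At $\rho=1,3,\dots,2k-1$ we have $T_0=0$ and $T_0'<0$. Let the $J_l$ be small intervals centered at these points.

If $\lambda_l>0$, place a point mass $\lambda_l/c_l$ at a point of $D_{21}$ where $c=1/c_l$. If $\lambda_l<0$, place a point mass $-\lambda_l$ at a point of $D_{12}$ where $c=c_l$. With this measure in place of $\sigma$, formula \eqref{T} gives $T_0$. Mollifying the measure changes $T$ arbitrarily little in $C^1([\frac12,2k])$.
\end{proof}

\section{Proofs of Main Results}\label{proofs}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Write $q=m'(x)$. Let $(S,I)$ be an EE. Adding the two equations shows that the total flux is constant, and by the boundary conditions it is zero:
\[
d_SS'-qS=-(d_II'-qI).
\]
Introduce
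\[
\xi=\ln\frac IS,\qquad y=\frac{d_II'-qI}{I}.
\]
Then
\begin{equation}\label{logder}
\frac{I'}I=\frac{q+y}{d_I},\qquad\frac{S'}S=\frac{q-e^\xi y}{d_S}.
\end{equation}
Since $(yI)'=-f$, we obtain the closed system
\begin{equation}\label{planar}
\begin{cases}
\xi'=\dfrac q{d_I}-\dfrac q{d_S}+\Big(\dfrac1{d_I}+\dfrac{e^\xi}{d_S}\Big)y,\\[3mm]
y'=\gamma-\dfrac{\beta}{1+e^\xi}-\dfrac{y(q+y)}{d_I},\\[3mm]
y(0)=y(\ell)=0.
\end{cases}
\end{equation}
The first right-hand side increases with $y$, and the second increases with $\xi$.

\smallskip\noindent{\bf Step 1. Comparison and uniqueness.}
Let $(\tilde\xi,\tilde y)$ correspond to an EE with rates $\tilde\beta\ge\beta$ and $\tilde\gamma\le\gamma$. Put $X=\tilde\xi-\xi$ and $Y=\tilde y-y$. Subtracting the two systems \eqref{planar} gives the system of Lemma \ref{L1} with
\begin{gather*}
p_{11}=\frac y{d_S}\int_0^1e^{\xi+sX}ds,\qquad p_{12}=\frac1{d_I}+\frac{e^{\tilde\xi}}{d_S}>0,\\
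p_{21}=\beta\int_0^1\frac{e^{\xi+sX}}{(1+e^{\xi+sX})^2}ds>0,\qquad p_{22}=-\frac{q+y+\tilde y}{d_I},\\
h=\gamma-\tilde\gamma+\frac{\tilde\beta-\beta}{1+e^{\tilde\xi}}\ge0 .
\end{gather*}
If the rates differ, then $h\not\equiv0$ and $X>0$ on $[0,\ell]$. This proves Theorem \ref{T2}. If the rates coincide, then $X\equiv Y\equiv0$. By \eqref{logder}, $\tilde I/I$ is constant, and $\tilde S/S$ is the same constant since $X\equiv0$. As both EE have total population $N$, they are equal.

\smallskip\noindent{\bf Step 2. Nondegeneracy.}
Let $(\phi,\psi)$ be a real solution of the linearized stationary problem with $\int_0^\ell(\phi+\psi)=0$. Put $F=d_I\psi'-q\psi$. As above, $d_S\phi'-q\phi=-F$. Set
\[
X=\frac\psi I-\frac\phi S,\qquad Y=\frac{F-y\psi}{I}.
\]
Using \eqref{logder}, we find
\[
\Big(\frac\psi I\Big)'=\frac Y{d_I},\qquad \Big(\frac\phi S\Big)'=-\frac{e^\xi(Y+yX)}{d_S}.
\]
The linearized equation for $\psi$ is $F'=-\frac fI\psi+\frac{\beta e^\xi}{(1+e^\xi)^2}IX$. Hence
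\[
X'=\frac{ye^\xi}{d_S}X+\Big(\frac1{d_I}+\frac{e^\xi}{d_S}\Big)Y,\qquad
Y'=\frac{\beta e^\xi}{(1+e^\xi)^2}X-\frac{q+2y}{d_I}Y,
\]
and $Y(0)=Y(\ell)=0$. Lemma \ref{L1} gives $X\equiv Y\equiv0$. So $(\phi,\psi)$ is a constant multiple of $(S,I)$, and the integral constraint makes it zero.

\smallskip\noindent{\bf Step 3. The threshold.}
If an EE exists, testing the second equation of \eqref{e2} with $v$ gives
\[
\int_\Omega b(d_I|\nabla v|^2+\gamma v^2)=\int_\Omega\beta bv^2\frac S{S+I}<\int_\Omega\beta bv^2,
\]
so that $\mathcal R_0>1$. Conversely, in the case \eqref{CL} with $\mathcal R_0>1$, at least one EE exists by \cite{CuiLou,CLL} if $q>0$ and by \cite{ABLN} if $q=0$. The case $q<0$ follows by reflection.
\end{proof}

\begin{rk}
\rm Steps 1 and 2 apply without change if $d_S,d_I$ depend on $x$ and the two classes have different drifts $q_S(x),q_I(x)$. The first two terms of the equation for $\xi$ become $q_I/d_I-q_S/d_S$, and they again cancel upon subtraction.
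\end{rk}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $(S,I)$ be an EE, and put $w=d_SS+d_II$ and $\theta=d_II/w\in(0,1)$. Multiply the EE by a constant so that $\int_\Omega w=1$. The sum of the two equations shows that $w$ satisfies the equation of Lemma \ref{L2} with
\[
B=\Big(\frac{1-\theta}{d_S}+\frac\theta{d_I}\Big)\nabla m,\qquad |B|\le P.
\]
Normalize a second EE $(\tilde S,\tilde I)$ in the same way, and let $r=\tilde w/w$. By Lemma \ref{L2},
\begin{equation}\label{r}
\|\ln r\|_\infty\le C_*\varepsilon_0\|\tilde\theta-\theta\|_\infty .
\end{equation}
By \eqref{e2}, the quotient $\iota=\tilde I/I=\tilde v/v$ satisfies $\partial_{\vec n}\iota=0$ and
\[
d_I\nabla\cdot(bv^2\nabla\iota)=\beta bv\tilde v\Big(\frac S{S+I}-\frac{\tilde S}{\tilde S+\tilde I}\Big).
\]
The right-hand side is positive wherever $\tilde\theta>\theta$. By the maximum principle and Hopf's lemma, $\tilde\theta\le\theta$ at a maximum point of $\iota$. Since $\tilde\theta/\theta=\iota/r$, this gives $\max\iota\le\max r$, and therefore $\tilde\theta/\theta\le\max r/\min r$ on $\overline\Omega$. Exchanging the two EE gives the same bound for $\theta/\tilde\theta$. As $\theta,\tilde\theta\in(0,1)$, we deduce from \eqref{r} that
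\[
\|\tilde\theta-\theta\|_\infty\le\|\ln(\tilde\theta/\theta)\|_\infty\le2C_*\varepsilon_0\|\tilde\theta-\theta\|_\infty .
\]
If $2C_*\varepsilon_0<1$, then $\tilde\theta=\theta$, and $\tilde w=w$ by \eqref{r}. The two EE are thus proportional, and equal when they have the same $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
We show that for any separating family and all large $L$, there are smooth positive $\beta,\gamma$ for which \eqref{e1} has $k$ stable EE. This is enough. Indeed, Proposition \ref{A1} gives a separating family with $m=x_1$, and Proposition \ref{A2} gives one whose domains are dilates of a translate of any prescribed domain. A dilation of $x$ by a nonzero factor preserves the form of \eqref{e1} and only multiplies $t$, $\beta$ and $\gamma$ by positive constants. It turns $m=x_1$ into $m=qx_1$ in case (i), and returns to the prescribed domain in case (ii).

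\smallskip\noindent{\bf Step 1. Choice of the rates.}
Take $\sigma$ and $J_l$ from Lemma \ref{L4}, and let $K=\operatorname{supp}\kappa\cup\operatorname{supp}\sigma$. Until Step 5 we work with the nonnegative smooth rates
\[
\beta=\frac\tau b\Big(\frac{(1+c)^2}{c}\kappa+\eta\sigma\Big),\qquad\gamma=\frac\tau b\,\frac{1+c}c\,\kappa,
\]
which vanish outside $K$. On $D$ we have $f=b\beta\frac{uv}{u+cv}-b\gamma v$. Hence
\[
f=\tau\big(\kappa(u-v)+R(z)\big),\qquad R(z)=\frac{\eta\sigma uv-\kappa(u-v)^2}{u+cv},
\]
where $z=(u,v)$ and $R=0$ outside $K$. The weak form of the stationary problem for \eqref{e2} is therefore
\begin{equation}\label{weak}
\E(z,\zeta)=\int R(z)(\zeta_2-\zeta_1)\qquad\forall\ \zeta\in H.
\end{equation}

\smallskip\noindent{\bf Step 2. A one-parameter family.}
For $\rho\in[\frac12,2k]$ let $z^0_\rho=\one+(\rho-1)\chi$. On $K$ its components take only the values $1$ and $\rho$, and they are equal on $\operatorname{supp}\kappa$. Let $A\ge1$ be fixed and suppose that $\|w\|_{C(K)}\le A\eta\le\frac14$. Then
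\begin{equation}\label{Rb}
|R(z^0_\rho+w)|\le C(\eta+A^2\eta^2),\qquad|\nabla_zR(z_\rho^0+w)|\le CA\eta,
\end{equation}
with $C$ independent of $A$. Choose $A$ large, and then $L$ large. By Lemma \ref{L3}, the map
\[
w\mapsto G\big(\rho-1,R(z^0_\rho+w)\big)
\]
is a contraction of the closed ball of radius $A\eta$ in $C(K)^2$, uniformly in $\rho$. Its fixed point defines $w_\rho\in H_0$, which is continuous in $\rho$ both in $C(K)^2$ and in $H$. The function $z_\rho=z^0_\rho+w_\rho$ satisfies
\begin{equation}\label{zb}
\|z_\rho-z^0_\rho\|_{C(K)}+\E(z_\rho)^{1/2}\le C\eta,\qquad\pi_1(z_\rho)=\rho,\quad\pi_2(z_\rho)=1 .
\end{equation}
It also satisfies the identity in \eqref{weak} for all $\zeta\in H_0$ and for $\zeta=\one$.

\smallskip\noindent{\bf Step 3. The scalar equation.}
By \eqref{dec}, $z_\rho$ solves \eqref{weak} if and only if
\[
\Phi_L(\rho):=\frac1\eta\Big(\int R(z_\rho)(\chi_I-\chi_S)-\E(z_\rho,\chi)\Big)=0 .
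\]
The function $\chi_I-\chi_S$ equals $1$ on $D_{21}$, $-1$ on $D_{12}$, and $0$ on $D_{11}\cup D_{22}$. Moreover, $z^0_\rho=(1,\rho)$ on $D_{21}$ and $z_\rho^0=(\rho,1)$ on $D_{12}$. Finally, $|\E(z_\rho,\chi)|\le C\eta^3$ by \eqref{zb} and the Cauchy--Schwarz inequality. Hence
\[
\Phi_L(\rho)=T(\rho)+O(\eta)\quad\text{uniformly on }[\tfrac12,2k].
\]
For large $L$, the intermediate value theorem gives a zero of $\Phi_L$ in each $J_l$.

At such a zero, $z_\rho$ is smooth on $\overline\Omega$ by elliptic regularity. Its components are at least $\frac14$ on $K$. Outside $K$ they solve homogeneous equations with Neumann conditions on $\partial\Omega$, so they are at least $\frac14$ on $\overline\Omega$ by the maximum principle. By \eqref{zb}, different values of $\rho$ give solutions that are not proportional. Scaling them to total population $N$ yields $k$ distinct EE.

\smallskip\noindent{\bf Step 4. Stability.}
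Suppose that, along a sequence $L\to\infty$, one of these EE has an eigenvalue $\mu$ with $\operatorname{Re}\mu\ge0$. We pass to subsequences freely. We may assume that $\rho\to\rho_*\in J_l$, so that $T(\rho_*)=0$ and $T'(\rho_*)<0$. Put $\lambda=\mathcal M\mu/\tau$ and extend the forms sesquilinearly. The eigenfunction $\varphi\in H$ satisfies $\langle\varphi,\one\rangle=0$ and
\begin{equation}\label{eig}
\lambda\langle\varphi,\zeta\rangle+\E(\varphi,\zeta)=\int\big(\nabla_zR(z_\rho)\cdot\varphi\big)\overline{(\zeta_2-\zeta_1)}\qquad\forall\ \zeta\in H.
\end{equation}
Write $\varphi=\alpha_1\chi+\alpha_2(\one-\chi)+w$ with $w\in H_0$, and normalize so that
\[
|\alpha_1|^2+|\alpha_2|^2+\E(w)=1.
\]
By (H1), $\|\varphi\|_{L^2(D)}\le C$. Take $\zeta=\varphi$ in \eqref{eig}. By \eqref{Rb}, $\lambda\langle\varphi,\varphi\rangle+\E(\varphi)=O(\eta)$. Since $\operatorname{Re}\lambda\ge0$, it follows that
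\begin{equation}\label{small}
\E(\varphi)\le C\eta,\qquad|\lambda|\langle\varphi,\varphi\rangle\le C\eta .
\end{equation}
Thus $\E(w)^{1/2}\le\E(\varphi)^{1/2}+2\eta^2\to0$. By (H1), $\langle w,w\rangle\to0$ and $\|w\|_{L^2(D)}\to0$.

Condition (H3) and $\langle\varphi,\one\rangle=0$ now show that $(\alpha_1,\alpha_2)\to(\alpha,-\alpha)$ with $|\alpha|^2=\frac12$. They also give $\langle\varphi,\varphi\rangle\to\frac12$ and $\langle\varphi,\chi\rangle\to\frac\alpha2$. By \eqref{small}, we may assume that $\lambda/\eta\to\lambda_*$, with $\operatorname{Re}\lambda_*\ge0$.

Next take $\zeta=\chi$ in \eqref{eig} and divide by $\eta$. Since $|\E(\varphi,\chi)|\le C\eta^{5/2}$, the left-hand side tends to $\lambda_*\alpha/2$. Only $D_{12}$ and $D_{21}$ contribute to the right-hand side. It tends to the derivative at $(\rho_*,1)$, in the direction $(\alpha,-\alpha)$, of
\[
(\rho_1,\rho_2)\mapsto\int_{D_{21}}\frac{\sigma\rho_1\rho_2}{\rho_2+c\rho_1}-\int_{D_{12}}\frac{\sigma\rho_1\rho_2}{\rho_1+c\rho_2}=\rho_2T(\rho_1/\rho_2).
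\]
As $T(\rho_*)=0$, this derivative equals $(1+\rho_*)T'(\rho_*)\alpha$. We conclude that
\[
\lambda_*=2(1+\rho_*)T'(\rho_*)<0,
\]
a contradiction. Hence all $k$ EE are stable for large $L$.

\smallskip\noindent{\bf Step 5. Positive rates.}
Fix such an $L$, and replace $(\beta,\gamma)$ by $(\beta+\delta,\gamma+\delta)$ with $\delta>0$. The linearized stationary operator maps Neumann pairs of total mass zero to pairs of total integral zero. Between the corresponding H\"older spaces it is Fredholm of index zero, and it is injective by Step 4. By the implicit function theorem, the $k$ EE persist for small $\delta$.

With respect to $\langle\cdot,\cdot\rangle$, each linearization is the sum of a fixed nonpositive self-adjoint operator with compact resolvent and a bounded operator that depends continuously on $\delta$. Eigenvalues with nonnegative real part are therefore uniformly bounded. If they existed along a sequence $\delta\to0$, compactness would give one at $\delta=0$. So the $k$ EE remain stable for small $\delta>0$.
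\end{proof}

\section{Appendix}

We construct the two separating families used above. Let $n\ge2$ and set
\[
d_1=\min\{d_S,d_I\},\quad d_2=\max\{d_S,d_I\},\quad\nu=\frac1{d_1}-\frac1{d_2}>0,\quad L'=\frac L{\nu d_1},\quad\tau=e^{-L/d_2}.
\]
We call the class with diffusion rate $d_1$ \emph{slow} and the other \emph{fast}. The notation $\asymp$ means that the ratio of the two sides is bounded above and below independently of $L$.

Fix a smooth simple closed curve in the $(x_1,x_2)$-plane that meets the strip $|x_1|\le4$ in exactly four segments, each parallel to the $x_1$-axis and crossing the strip. The outline of a horseshoe is an example. Take the curve so large that its curvature is at most $\frac12$ and its normal segments of half-length $2$ are disjoint. Cut it along $x_1=0$, translate the left part by $-Le_1$ and the right part by $L'e_1$, and fill the four gaps with segments. Let $\Gamma(s)$ be the resulting curve, parametrized by arclength, with first coordinate $\Gamma_1(s)$ and unit normal $e(s)$ in the plane.

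Fix a smooth function $g_0:\mathbb R\to(0,1]$ with $g_0(x)=1$ for $x\le1$ and $g_0(x)=e^{-x/((n-1)d_1)}$ for $x\ge2$. Put $g(s)=g_0(\Gamma_1(s))$ and
\[
\U_L=\Big\{\Gamma(s)+g(s)\big(y_1e(s)+y_2e_3+\dots+y_{n-1}e_n\big):\ y\in\mathbb R^{n-1},\ |y|<1\Big\}.
\]
This closed tube is a smooth bounded domain.

The four points where $\Gamma_1=0$ divide $\Gamma$ into four arcs, alternately \emph{upstream} ($x_1\le0$) and \emph{downstream} ($x_1\ge0$). We assign the downstream arcs to the slow class and the upstream arcs to the fast class. Denote the arcs assigned to $S$ by $A_1,A_2$, and those assigned to $I$ by $B_1,B_2$. Each $A_i$ shares exactly one endpoint $s_{ij}$ with each $B_j$. The set $\U_L\cap\{|x_1|<1\}$ consists of four cylinders independent of $L$, and we let $D_{ij}$ be the one centered at $\Gamma(s_{ij})$.

\begin{prop}\label{A1}
The family $(\U_L,x_1,\tau)$ is separating.
\end{prop}

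\begin{proof}
In the coordinates $(s,y)$ we have $dx\asymp g^{n-1}ds\,dy$ and $x_1=\Gamma_1(s)+O(1)$. Moreover, $|\nabla s|\le2$, and the derivatives of $x$ with respect to $s$ and $y$ are bounded. Let $W_d=g^{n-1}e^{\Gamma_1/d}$, and let $t$ be the arclength distance from $s$ to the nearer end of its arc. Then
\[
\begin{array}{l|c|c|c}
 & \text{half-length} & W_{d_1} & W_{d_2}\\ \hline
\text{upstream arc} & L+O(1) & \asymp e^{-t/d_1} & \asymp e^{-t/d_2}\\
\text{downstream arc} & L'+O(1) & \asymp1 & \asymp e^{-\nu t}
\end{array}
\]
Since $\nu L'=L/d_1$ and $L'\le C/\tau$, the weight $W$ of each class has two properties.
\begin{itemize}
\item[(a)] On the arcs assigned to that class, $\int W^{-1}ds\le C/\tau$.
\item[(b)] On the other two arcs, $W\asymp e^{-\vartheta t}$ for a fixed $\vartheta>0$, and $W\le Ce^{-L/d_1}$ within distance one of the midpoint.
\end{itemize}

\smallskip\noindent{\bf Proof of (H2).}
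Let $\chi_S$ be the continuous function of $s$ that equals $1$ on $A_1$, equals $0$ on $A_2$, and is locally constant except on the unit intervals centered at the midpoints of $B_1$ and $B_2$, where it is affine. Define $\chi_I$ in the same way with the roles of the $A_i$ and $B_j$ exchanged. Then $\chi=(\delta_{i1},\delta_{j1})$ on $D_{ij}$. By (b),
\[
\E(\chi)\le C\tau^{-1}e^{-L/d_1}=Ce^{-\nu L}\to0.
\]

\smallskip\noindent{\bf Proof of (H3).}
On the straight parts with $x_1\ge2$ we have $W_{d_1}=1$ exactly. So each downstream arc contributes $2\omega_{n-1}L'+O(1)$ to $\int e^{x_1/d_1}$, where $\omega_{n-1}$ is the volume of the unit ball of $\mathbb R^{n-1}$. By the table, all other contributions to $\mathcal M$ are $O(1)$. The slow component of $\chi$ equals $1$ on one downstream arc and $0$ on the other. This gives (H3), and also $\mathcal M\to\infty$.

\smallskip\noindent{\bf Proof of (H1).}
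Let $w=(u,v)\in H_0$, write $E=\E(w)$, and let $\bar u(s),\bar v(s)$ be the averages over $y$. Poincar\'e's inequality on the unit ball and the bounds on the coordinates give
\begin{equation}\label{avg}
\int W_{d_S}|\bar u'|^2ds+\int_{\U_L}a|u-\bar u|^2\le C\int_{\U_L}a|\nabla u|^2\le C\tau E .
\end{equation}
In particular,
\begin{equation}\label{ch}
\|u-\bar u(s_{ij})\|_{L^2(D_{ij})}^2\le C\tau E .
\end{equation}
The analogous estimates hold for $v$.

We have $\int\kappa_iu=0$, and hence $|\int\kappa_iv|=|\int\kappa_i(u-v)|\le E^{1/2}$. So \eqref{ch} gives $|\bar u(s_{ii})|+|\bar v(s_{ii})|\le CE^{1/2}$. By (a), \eqref{avg} and the Cauchy--Schwarz inequality,
\begin{equation}\label{own}
|\bar u|\le CE^{1/2}\ \text{ on }A_1\cup A_2,\qquad|\bar v|\le CE^{1/2}\ \text{ on }B_1\cup B_2 .
\end{equation}
Each of these two sets contains all four points $s_{ij}$. Thus \eqref{ch} yields $\|w\|^2_{L^2(D)}\le CE$.

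On the remaining arcs we use the inequality
\[
\int_0^{t_0}e^{-\vartheta t}\phi^2\,dt\le\frac2\vartheta\phi(0)^2+\frac4{\vartheta^2}\int_0^{t_0}e^{-\vartheta t}|\phi'|^2dt,
\]
which follows for every $t_0>0$ by integration by parts. Apply it on each half-arc. By (b), \eqref{avg} and \eqref{own},
\[
\int_{B_1\cup B_2}W_{d_S}\bar u^2\,ds+\int_{A_1\cup A_2}W_{d_I}\bar v^2\,ds\le CE .
\]
Combining this with \eqref{avg} and \eqref{own} gives $\int_{\U_L}(au^2+bv^2)\le C(1+\mathcal M)E$. Therefore $\langle w,w\rangle\le CE$.
\end{proof}

\begin{prop}\label{A2}
Let $\Omega_0\subset\mathbb R^n$ be a smooth bounded domain containing the origin. There are a constant $C_0$ and smooth potentials $m_L$ such that $(C_0L\,\Omega_0,m_L,\tau)$ is separating.
\end{prop}

\begin{proof}
Choose $C_0$ so that $\Omega=C_0L\,\Omega_0$ contains $\overline{\U_L}$ for all large $L$. Extend $\chi$ to a Lipschitz map from $\overline\Omega$ to $[0,1]^2$. We first consider the discontinuous potential
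\[
m^*=x_1\ \text{ in }\U_L,\qquad m^*=-M\ \text{ in }\Omega\setminus\U_L,
\]
where $M\ge\max\{L,\sup_\Omega|x_1|\}$. For each $L$, take $M$ so large that $\Omega\setminus\U_L$ contributes at most $1/L$ to $\E(\chi)$ and to $\mathcal M$. Then (H2) and (H3) persist.

The new energy dominates the energy on $\U_L$. To prove (H1), it therefore remains to bound the integral of $au^2+bv^2$ over $\Omega\setminus\U_L$. Poincar\'e's inequality on $\Omega_0$, after dilation, gives
\[
\int_\Omega u^2\le CL^{n+2}\Big(\int_\Omega|\nabla u|^2+\int_Du^2\Big).
\]
Since $e^{-M/d_S}\le a$ on $\Omega$ and $e^{-M/d_S}\le\tau$, we obtain for $w=(u,v)\in H_0$
\[
\int_{\Omega\setminus\U_L}au^2\le CL^{n+2}\Big(\int_\Omega a|\nabla u|^2+\tau\int_Du^2\Big)\le CL^{n+2}\tau\,\E(w)\le C\E(w).
\]
The same holds for $v$. Thus (H1)--(H3) hold for $m^*$.

Finally, fix $L$ and $M$. Let $\psi_\delta$ be a smooth function with values in $[0,1]$, equal to $1$ on $\U_L$ and supported in its $\delta$-neighborhood. Put $m=-M+\psi_\delta(x)(x_1+M)$. Then $m\ge m^*$, so the energy can only increase. As $\delta\to0$, the weights $a,b$ converge to those of $m^*$ in every $L^p$ with $p<\infty$. Hence $\E(\chi)$, $\mathcal M$ and the two quantities in (H3) converge to their values for $m^*$.

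By the H\"older and Sobolev inequalities, $\int_\Omega(au^2+bv^2)$ changes by $o(1)\|w\|_{H^1}^2$. For $w\in H_0$ this is $o(1)\E(w)$, because the energy of $m^*$ is coercive on $H_0$. Taking $\delta=\delta(L)$ small enough and $m_L=m$ therefore preserves (H1)--(H3).
\end{proof}

\end{document}
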